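\documentclass[reqno,11pt]{amsart}
\usepackage[top=2.0cm,bottom=2.0cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\ls{\lesssim}
\def\eps{\varepsilon}
\def\p{\partial}
\def\div{{\rm div}}
\def\d{\mathop{}\!\mathrm{d}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\def\Z{\mathcal{Z}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\head}[1]{\smallskip\noindent\underline{\textbf{#1}}.}

\begin{document}

\title[A Short Proof for Reactive Polymers]{A Short Proof of Global Existence for a Reactive Polymeric Fluid near Equilibrium}
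\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu, Wang and Zhang on global classical solutions of a two-species micro-macro model for reactive polymers. Configurational diffusion and the linearized reaction are treated as one operator, which has a spectral gap under the constraint of total mass. Moments and mixed derivatives then follow from one linear induction, and the solution is obtained by a contraction on the whole time axis. The proof needs no estimate for the number densities, no entropy inequality and no local existence theory.

\vspace*{5pt}
\noindent\textit{Keywords}: Global existence; Viscoelastic fluids; Fokker-Planck equation; Spectral gap.

\noindent\textit{2020 Mathematics Subject Classification}: 35A01, 35Q84, 76A10, 82D60
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

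Wormlike micelles are polymer-like chains that break and recombine while a solvent carries them along. Starting from the model of Vasquez-McKinley-Cook \cite{VMC}, Wang-Zhang-Liu \cite{WZL} described them by two species of dumbbells undergoing the reaction $A\rightleftharpoons 2B$. With both rate coefficients equal to one, their system is
\begin{align}\label{sys}
\begin{cases}
\p_t u+u\cdot\nabla_x u+\nabla_x p=\mu\Delta_x u+\lambda\,\div_x\sum_{\alpha=A,B}\int_{\R^3}\nabla_qU_\alpha\otimes q\,\Psi_\alpha\d q,\qquad \div_x u=0,\\[3pt]
\p_t\Psi_A+u\cdot\nabla_x\Psi_A+\nabla_q\cdot(\nabla_xu\,q\Psi_A)=\nabla_q\cdot(\nabla_q\Psi_A+\nabla_qU_A\Psi_A)-(\Psi_A-\Psi_B^2),\\[3pt]
\p_t\Psi_B+u\cdot\nabla_x\Psi_B+\nabla_q\cdot(\nabla_xu\,q\Psi_B)=\nabla_q\cdot(\nabla_q\Psi_B+\nabla_qU_B\Psi_B)+2(\Psi_A-\Psi_B^2).
\end{cases}
\end{align}
Here $u(t,x)$ is the velocity, $\Psi_\alpha(t,x,q)$ is the distribution of species $\alpha$ over the elongations $q\in\R^3$, $U_\alpha(q)$ is its spring potential, and $\mu,\lambda>0$. We use the conventions $(\nabla_xu)_{ij}=\p_{x_j}u_i$ and $(\div_x\tau)_i=\sum_j\p_{x_j}\tau_{ij}$. Liu-Wang-Zhang \cite{LWZ} proved that \eqref{sys} has global classical solutions near equilibrium, and our purpose is to simplify their proof. Their setting has no boundary conditions or boundary terms, so the spatial domain $\Omega$ is $\R^3$ or $\mathbb T^3$.

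\head{Brief reviews}
For one species without reaction, global solutions near equilibrium were constructed by Lin-Liu-Zhang \cite{LLZ} for a class of potentials containing the Hookean one, and by Masmoudi \cite{Mas} for the FENE potential. The compressible case is treated by Jiang-Liu-Zhang \cite{JLZ} and Deng-Luo-Yin \cite{DLY}. In these models the mass of the single species is conserved, and a Poincar\'e inequality in $q$ makes the whole kinetic fluctuation dissipative.

In \eqref{sys} only the total mass is conserved. The proof in \cite{LWZ}, the only one we know, therefore uses Poincar\'e inequalities with a mean value. It combines four families of nonlinear energy estimates, for spatial derivatives, moments, mixed derivatives and number densities, weighted by powers of a small parameter. The entropy law, a local existence lemma and a continuity argument then finish the proof.

Our starting point comes from reaction-diffusion systems on bounded domains. There C\'aceres-Ca\~nizo \cite{CC} and Tang \cite{Tang} use a spectral gap for the sum of the diffusion and the linearized reaction, modulo the conservation laws. We apply this idea in the variable $q$.

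\head{Equilibrium and perturbation system}
As in \cite{LWZ}, let $U_A=2U_B$ and $M_\alpha=c_\alpha e^{-U_\alpha}$, where $c_A=c_B^2$ and $\int(2M_A+M_B)\d q=1$. Put
\[
m_\alpha=\sqrt{M_\alpha},\qquad \Psi_\alpha=M_\alpha+m_\alpha f_\alpha,\qquad P_\alpha=\tfrac14|\nabla_qU_\alpha|^2-\tfrac12\Delta_qU_\alpha,
\]
so that $m_A=m_B^2$. We collect the two species in the $\R^2$-valued functions
\[
f=(f_A,f_B),\qquad m=(m_A,m_B),\qquad b=(1,-2m_B),\qquad \zeta=(2m_A,m_B),
\]
and define, for $3\times3$ matrices $\kappa$,
\begin{gather*}
(\A f)_\alpha=-\Delta_qf_\alpha+P_\alpha f_\alpha+b_\alpha\,(b\cdot f),\qquad
(S_{ij}f)_\alpha=\big(-\p_{q_i}+\tfrac12\p_{q_i}U_\alpha\big)(q_jf_\alpha),\\
S(\kappa)=\sum_{i,j}\kappa_{ij}S_{ij},\qquad \tau_{ij}(f)=\int_{\R^3}f\cdot S_{ij}m\d q .
\end{gather*}
We have $\Psi_A-\Psi_B^2=m_A(b\cdot f-f_B^2)$ and $(S_{ij}m)_\alpha=(q_j\p_{q_i}U_\alpha-\delta_{ij})m_\alpha$. After a multiple of the identity is absorbed in the pressure, \eqref{sys} becomes
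\begin{align}\label{pert}
\begin{cases}
\p_tu-\mu\Delta_xu+\nabla_xp-\lambda\,\div_x\tau(f)=-\div_x(u\otimes u),\qquad \div_xu=0,\\[3pt]
\p_tf+u\cdot\nabla_xf+\A f-S(\nabla_xu)m=S(\nabla_xu)f+bf_B^2 .
\end{cases}
\end{align}
The mass constraint $\int(2\Psi_A+\Psi_B)\d q=1$ now reads $\int f\cdot\zeta\d q=0$.

\subsection{Statement of main results}\leavevmode

\head{Notations}
Single bars denote norms in one of the variables $x,q$, and double bars denote norms in several variables. The bracket $\ip\cdot\cdot$ is the $L^2_q$ product and its extension to dual pairs. For a Hilbert space $E$ of functions of $q$, we write $H^k_xE=H^k(\Omega;E)$, with $\nm h_{H^k_xE}^2=\sum_{|\gamma|\le k}\int|\p_x^\gamma h|_E^2\d x$. The symbols $L^2_t$ and $L^\infty_t$ refer to the interval $(0,\infty)$. The constants $c,C>0$, and those implicit in $\ls$, depend only on $s,\mu,\lambda,U_B,\Omega$.

\head{Main results}
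Fix an integer $s\ge5$. We assume that $U_\alpha\in C^{s+2}(\R^3)$ and that, for $1\le k\le s$,
\begin{align}\label{asmp}
|q|\ls1+|\nabla_qU_\alpha|,\qquad |\nabla_q^k(q\otimes\nabla_qU_\alpha)|\ls1+|q||\nabla_qU_\alpha|,\qquad |\nabla_q^kP_\alpha|\ls1+|\nabla_qU_\alpha|^2 .
\end{align}
These are three of the hypotheses of \cite{LWZ}; the others will not be needed. With $a_\alpha=\nabla_q+\frac12\nabla_qU_\alpha=m_\alpha\nabla_qm_\alpha^{-1}$ and $\rho_A=\int f_Am_A\d q$, the functionals of \cite{LWZ} are
\begin{align*}
\E_s&=|u|_{H^s_x}^2+\nm f_{H^s_{x,q}}^2+\nm{qf}_Y^2,\\
\D_s&=|\nabla_xu|_{H^s_x}^2+|\rho_A|_{H^s_x}^2+\sum_\alpha\sum_{k+l\le s}\nm{a_\alpha\nabla_x^k\nabla_q^lf_\alpha}_{L^2_{x,q}}^2\\
&\quad+\sum_\alpha\sum_{k\le s-1}\nm{|q|\,a_\alpha\nabla_x^kf_\alpha}_{L^2_{x,q}}^2+\sum_{k+l\le s}\nm{b\cdot\nabla_q^lf}_{H^k_xL^2_q}^2 .
\end{align*}
In \cite{LWZ} the definition of $\E_s$ has $Y=H^{s-1}_{x,q}$, while the smallness hypothesis and the proof have $Y=H^{s-1}_xL^2_q$. We fix either choice; the argument covers both.

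\begin{theorem}[Global existence]\label{thm}
There are $\eps,C>0$ with the following property. Suppose that
\[
\div_xu_0=0,\qquad \Psi_{\alpha,0}>0,\qquad \int_{\R^3}(2\Psi_{A,0}+\Psi_{B,0})\d q=1,\qquad \E_s(0)\le\eps .
\]
Then \eqref{sys} has a global classical solution with these data. It satisfies $\Psi_A,\Psi_B>0$ and
\begin{align}\label{bound}
\sup_{t\ge0}\E_s(t)+\int_0^\infty\D_s(t)\d t\le C\,\E_s(0).
\end{align}
It is unique among all distributional solutions for which $\E_s$ is bounded on bounded time intervals.
\end{theorem}

Classical means that $u,\Psi_A,\Psi_B$ are continuous for $t\ge0$ and that all derivatives occurring in \eqref{sys} are continuous for $t>0$.

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{LWZ}, which also assumes that the initial relative entropy is small. That assumption is redundant, because $\ln y\le y-1$ gives $\Psi_\alpha\ln\frac{\Psi_\alpha}{M_\alpha}-\Psi_\alpha+M_\alpha\le f_\alpha^2$.
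\end{remark}

\subsection{Strategy of the proof}
The proof has three steps.
\begin{enumerate}
\item The kernel of $\A$ is spanned by $\zeta$, and the mass constraint says exactly that $f\perp\zeta$. Thus $\A$ controls all of $f$, including the number densities. Together with the cancellation between stress and stretching used in \cite{LLZ}, this bounds the spatial derivatives for the linearized system.
\item Multiplication by $q_j$ is treated as one more derivative in $q$. Both operations commute with the transport, and they commute with $\A$ up to terms of lower order. So the linearized system is triangular, and one induction bounds all moments and mixed derivatives.
\item These linear bounds hold on $(0,\infty)$, and the right-hand side of \eqref{pert} is quadratic. The solution is then a fixed point of a map that is bounded in a high norm and contracts in a low one, a device familiar from hyperbolic systems \cite{Maj}. The contraction inequality also gives uniqueness.
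\end{enumerate}
From \cite{LWZ} we keep the functionals, and the observation that the top-order moment belongs to the dissipation. No result of that paper is used. The outside tools are the Sobolev and Rellich theorems and textbook facts on linear parabolic equations.

\subsection{Organization of the paper}
Section \ref{sec:lem} contains the spectral gap and the commutator and product bounds. Section \ref{sec:est} solves the linearized system, and Section \ref{sec:end} proves Theorem \ref{thm}. For the variational derivation of the model, which plays no role here, see \cite{WZL,LWZ}.

\section{Preliminaries and Lemmas}\label{sec:lem}

\subsection{The weight and the spectral gap}
In this subsection all functions depend on $q$ only. Let
\[
w=(1+|\nabla U_B|^2)^{1/2},\qquad V=\{h\in H^1(\R^3;\R^2):wh\in L^2\},\qquad |h|_V^2=|\nabla h|_{L^2}^2+|wh|_{L^2}^2 .
\]
Test functions are dense in $V$, and $V\subset L^2\subset V'$. Since $|q|\ls w$, the embedding $V\subset L^2$ is compact by Rellich's theorem. By definition and by duality,
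\begin{align}\label{map}
\p_{q_i}\text{ and multiplication by any function }O(w)\text{ are bounded }V\to L^2\text{ and }L^2\to V'.
\end{align}
This applies to $q_j$ and to $a_\alpha$. For compactly supported scalar $h\in C^1$, integration by parts gives
\begin{align}\label{ground}
\int\big(|\nabla h|^2+P_\alpha h^2\big)\d q=\int|a_\alpha h|^2\d q=\int|\nabla(h/m_\alpha)|^2M_\alpha\d q .
\end{align}
We fix cut-offs $\chi_L(q)=\chi(q/L)$ for $L\ge1$, where $\chi\in C_c^\infty$ equals $1$ near the origin.

\begin{lemma}\label{lem:w}
We have $|\nabla^kU_\alpha|\ls w$ for $1\le k\le s+1$, and $cw^2-C\le P_\alpha\le Cw^2$. For all $\ell\ge0$ and $k\le s+1$, the function $w^\ell\nabla^km_\alpha$ lies in $L^2$ and tends to zero at infinity.
\end{lemma}

\begin{proof}
Leibniz's rule and \eqref{asmp} give $|q||\nabla^{k+1}U_\alpha|\ls1+|q|w+|\nabla^kU_\alpha|$. The first claim follows by induction for $|q|\ge1$, and by continuity for $|q|\le1$. It implies the bounds on $P_\alpha$, and also $|\nabla w|+|\nabla^2w|\ls w$ and $|\nabla^km_\alpha|\ls w^km_\alpha$. Taking $h=\chi_Lw^\ell m_\alpha$ in \eqref{ground}, we get
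\[
\int(cw^2-C)\chi_L^2w^{2\ell}M_\alpha\d q\le\int|\nabla(\chi_Lw^\ell)|^2M_\alpha\d q\le C_\ell\int w^{2\ell}M_\alpha\d q .
\]
Let $L\to\infty$. Since $M_\alpha\in L^1$, induction shows that $w^\ell m_\alpha\in L^2$ for every $\ell$. Hence $w^\ell m_\alpha\in H^2(\R^3)$ for every $\ell$, and such functions tend to zero at infinity.
\end{proof}

In particular $b\in W^{s,\infty}$ and $m,\zeta\in V$, and $\A:V\to V'$ is bounded and symmetric. By \eqref{ground} and density,
\begin{align}\label{form}
\ip{\A h}h=|a_Ah_A|_{L^2}^2+|a_Bh_B|_{L^2}^2+|b\cdot h|_{L^2}^2,\qquad h\in V.
\end{align}
Since $a_\alpha m_\alpha=0$ and $b\cdot\zeta=0$, we also have
\begin{align}\label{orth}
\A\zeta=0,\qquad \ip{S_{ij}h}\zeta=0,\qquad \ip{bh_B^2}\zeta=0\qquad(h\in V).
\end{align}

\begin{lemma}[Spectral gap]\label{lem:gap}
For $h\in V$ we have $|h|_V^2\ls\ip{\A h}h+\ip h\zeta^2$.
\end{lemma}

\begin{proof}
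Otherwise there are $h_n$ with $|h_n|_V=1$ for which the right-hand side tends to zero. A subsequence converges to some $h$, weakly in $V$ and strongly in $L^2$. The lower bound on $P_\alpha$ gives $1\ls\ip{\A h_n}{h_n}+|h_n|_{L^2}^2$, so $h\ne0$. By \eqref{form} we have $a_\alpha h_\alpha=0$ and $b\cdot h=0$. The first condition says that $h_\alpha=\nu_\alpha m_\alpha$ with constants $\nu_\alpha$, and the second that $\nu_A=2\nu_B$. Thus $h=\nu_B\zeta$. Since $\ip h\zeta=0$, this contradicts $h\neq0$.
\end{proof}

\subsection{Commutators and products}
Let $\Z$ be the following finite set of operators $Z$, each with an order $|Z|\le s$:
\begin{itemize}
\item $Zh=\p_q^\beta h$, of order $|\beta|$, for $|\beta|\le s$;
\item $Zh=\p_q^\beta(q_lh)$, of order $|\beta|+1$, where $\beta=0$ if $Y=H^{s-1}_xL^2_q$, and $|\beta|\le s-1$ if $Y=H^{s-1}_{x,q}$.
\end{itemize}
We define the spaces $X_+\subset X\subset X_-$ by the norms
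\[
\Big(\sum_{Z\in\Z}\nm{Zf}_{H^{s-|Z|}_xE}^2\Big)^{1/2},\qquad\text{with } E=V,\ L^2_q,\ V'\ \text{ respectively}.
\]
By \eqref{map} and the identity $q_l(a_\alpha)_ih=(a_\alpha)_i(q_lh)-\delta_{il}h$,
\begin{align}\label{equiv}
\E_s\sim|u|_{H^s_x}^2+\nm f_X^2,\qquad \D_s\ls|\nabla_xu|_{H^s_x}^2+\nm f_{X_+}^2,\qquad \nm{qf}_{H^s_{x,q}}\ls\nm f_{X_+}.
\end{align}

\begin{lemma}\label{lem:comm}
Let $\T$ be $\A$ or one of the $S_{ij}$. Then $\T:V\to V'$ is bounded, and for $Z\in\Z$ with $|Z|\ge1$,
\[
|Zh|_{L^2_q}+|[Z,\T]h|_{V'}\ls\sum_{Z'\in\Z,\ |Z'|<|Z|}|Z'h|_V .
\]
\end{lemma}

\begin{proof}
The bound on $Zh$ follows from \eqref{map}. Apart from $-\Delta_q$, which commutes with derivatives, $\T$ has the form $\omega_1\cdot\nabla_q+\omega_0$. By \eqref{asmp} and Lemma \ref{lem:w}, $|\nabla_q^k\omega_1|\ls w$ and $|\nabla_q^k\omega_0|\ls w^2$ for $0\le k\le s$. By \eqref{map}, a first-order operator with coefficients of these sizes maps $V$ to $V'$. So Leibniz's rule proves the lemma for $Z=\p_q^\beta$. For $Zh=\p_q^\beta(q_lh)$ we write
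\[
[Z,\T]h=[\p_q^\beta,\T](q_lh)+\p_q^\beta[q_l,\T]h .
\]
The first term is covered by the previous case, applied to $q_lh$. Since $[q_l,\A]=2\p_{q_l}$ and $[q_l,S_{ij}]=\delta_{il}q_j$, the second is bounded in $L^2_q$ by $C\sum_{|\beta'|\le|\beta|}|\p_q^{\beta'}h|_V$.
\end{proof}

We recall three standard inequalities, for scalar $\varphi(x)$ and divergence-free $v(x)$:
\begin{align}
\nm{\varphi h}_{H^k_xE}&\ls|\varphi|_{H^{s-1}_x}\nm h_{H^k_xE}&&(0\le k\le s-1),\label{p1}\\
\nm{\varphi h}_{H^s_xE}&\ls|\varphi|_{H^s_x}\nm h_{H^{s-1}_xE}+|\varphi|_{H^{s-1}_x}\nm h_{H^s_xE},\label{p2}\\
|(v\cdot\nabla_xh,h)_{H^k_xE}|&\ls|v|_{H^s_x}\nm h_{H^k_xE}^2&&(0\le k\le s,\ h\in H^{k+1}_xE).\label{p3}
\end{align}
For scalar $h$ they follow from Leibniz's rule, the identity $\int(v\cdot\nabla_x\p_x^\gamma h)\,\p_x^\gamma h\d x=0$, and the inclusion $H^i_x\cdot H^j_x\subset L^2_x$ for $i,j\ge0$, $i+j\ge2$. For $E$-valued $h$, expand in an orthonormal basis.

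On $\mathbb T^3$ the mean of $u$ is conserved, and we remove it by a Galilean change of frame. This leaves $\D_s$ unchanged and lowers $\E_s$ by a constant not exceeding $\E_s(0)$. So from now on all velocity fields on $\mathbb T^3$ have mean zero. On both domains they then satisfy
\begin{align}\label{sob}
|v|_{L^6_x}\ls|\nabla_xv|_{L^2_x},\qquad |v|_{L^\infty_x}\ls|\nabla_xv|_{H^1_x}.
\end{align}

\begin{lemma}[Quadratic terms]\label{lem:quad}
We have
\[
|v\otimes v|_{H^s_x}+\nm{S(\nabla_xv)\phi+b\phi_B^2}_{X_-}\ls\big(|v|_{H^s_x}+\nm\phi_X\big)\big(|\nabla_xv|_{H^s_x}+\nm\phi_{X_+}\big).
\]
\end{lemma}

\begin{proof}
For the first term use $|v\otimes v|_{H^s_x}\ls|v|_{L^\infty_x}|v|_{H^s_x}$ and \eqref{sob}. Since $H^s_{x,q}$ is an algebra and $b\in W^{s,\infty}$, \eqref{equiv} gives
\[
\nm{b\phi_B^2}_{X}\ls\nm\phi_{H^s_{x,q}}\big(\nm\phi_{H^s_{x,q}}+\nm{q\phi}_{H^s_{x,q}}\big)\ls\nm\phi_X\nm\phi_{X_+}.
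\]
For $|Z|\ge1$ we write $ZS_{ij}=S_{ij}Z+[Z,S_{ij}]$. Then Lemma \ref{lem:comm} and \eqref{p1} give
\[
\nm{ZS(\nabla_xv)\phi}_{H^{s-|Z|}_xV'}\ls|v|_{H^s_x}\nm\phi_{X_+}.
\]
For $Z=\mathrm{Id}$, the definition of $S_{ij}$, \eqref{map} and \eqref{p2} give
\[
\nm{S(\nabla_xv)\phi}_{H^s_xV'}\ls\nm{\nabla_xv\,q\,\phi}_{H^s_xL^2_q}\ls|\nabla_xv|_{H^s_x}\nm{q\phi}_{H^{s-1}_xL^2_q}+|v|_{H^s_x}\nm{q\phi}_{H^s_xL^2_q}.
\]
The two moments on the right are bounded by $C\nm\phi_X$ and $C\nm\phi_{X_+}$, respectively.
\end{proof}

\subsection{Linear parabolic equations}
We use the following theorem of J.-L.~Lions \cite[Chapter 3]{LM}. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces, and let $T<\infty$. Let $\mathsf A(t):\mathsf V\to\mathsf V'$ be measurable and uniformly bounded, with $\ip{\mathsf A(t)z}z\ge c|z|_{\mathsf V}^2-C|z|_{\mathsf H}^2$. Then for $R\in L^2(0,T;\mathsf V')$ and $z_0\in\mathsf H$, the problem $z'+\mathsf Az=R$, $z(0)=z_0$ has a unique solution in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')$. Every function in this space is continuous in $\mathsf H$ and satisfies $\frac{\d}{\d t}|z|_{\mathsf H}^2=2\ip{z'}z$.

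Let $\W$ be this space for $\mathsf V=L^2_xV$ and $\mathsf H=L^2_{x,q}$. The next lemma justifies the energy computations below. Its proof is the cut-off argument commonly used for Schr\"odinger operators.

\begin{lemma}\label{lem:reg}
Let $h\in L^2(0,T;L^2_{x,q})$ solve $\p_th+\A h=R$, $h(0)=h_0$ in the sense of distributions, where $R\in L^2(0,T;L^2_xV')$ and $h_0\in L^2_{x,q}$. Then $h\in\W$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gap} and Lions' theorem there is a solution in $\W$. Subtracting it, we must show that $h=0$ when $R=0$ and $h_0=0$. After integrating against a test function of $x$, we may drop that variable. Extended by zero to $t<0$, the function $h$ satisfies $(\p_t-\Delta_q)h\in L^2_{\rm loc}$. Interior regularity for the heat equation gives $\p_th,\nabla_qh,\nabla_q^2h\in L^2_{\rm loc}$. Testing with $\chi_L^2h$, we obtain
\[
\frac12\frac{\d}{\d t}|\chi_Lh|_{L^2_q}^2+\ip{\A(\chi_Lh)}{\chi_Lh}=\int|\nabla\chi_L|^2|h|^2\d q\ls L^{-2}|h|_{L^2_q}^2 .
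\]
The second term is nonnegative by \eqref{form}. Integrate in time and let $L\to\infty$.
\end{proof}

\section{The A-Priori Estimates}\label{sec:est}

\subsection{The linearized system}
Given a divergence-free field $v$ and sources $G,g$, consider
\begin{align}\label{lin}
\begin{cases}
\p_tu-\mu\Delta_xu+\nabla_xp-\lambda\,\div_x\tau(f)=\div_xG,\qquad\div_xu=0,\\[3pt]
\p_tf+v\cdot\nabla_xf+\A f-S(\nabla_xu)m=g .
\end{cases}
\end{align}
We always assume that $\div_xu_0=0$ and $\ip{f_0}\zeta=\ip g\zeta=0$. The high and the low norm are
\begin{align*}
N(u,f)&=\nm u_{L^\infty_tH^s_x}+\nm f_{L^\infty_tX}+\nm{\nabla_xu}_{L^2_tH^s_x}+\nm f_{L^2_tX_+},\\
n_T(u,f)&=\nm{\nabla_xu}_{L^2(0,T;L^2_x)}+\nm f_{L^2(0,T;L^2_xV)} .
\end{align*}

\begin{proposition}[A-priori estimate]\label{prop}
There are $r_0,C_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] Let $\nm v_{L^\infty_tH^s_x}\le r_0$ and $K:=\E_s(0)^{1/2}+\nm G_{L^2_tH^s_x}+\nm g_{L^2_tX_-}<\infty$. Then \eqref{lin} has a global solution with $N(u,f)\le C_0K$.
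\item[(ii)] Let $T<\infty$, $v\in L^\infty(0,T;H^s_x)$, $G\in L^2(0,T;L^2_x)$ and $g\in L^2(0,T;L^2_xV')$. Every solution $(u,f)\in L^\infty(0,T;H^s_x\times X)$ is continuous in $L^2_x\times L^2_{x,q}$, and satisfies $\ip f\zeta=0$ and $n_T(u,f)<\infty$. If the initial data vanish, then
\[
n_T(u,f)\le C_0\big(\nm G_{L^2(0,T;L^2_x)}+\nm g_{L^2(0,T;L^2_xV')}\big).
\]
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. For (i) we use Friedrichs' truncation. Let $J=J_n$ be the Fourier projection in $x$ onto $|\xi|\le n$. In \eqref{lin} we replace $v\cdot\nabla_xf$, $G$, $g$ and the data by their images under $J$, and we remove the pressure by the Leray projection. On the range of $J$, every operator in the system other than $\A$ is bounded on $L^2$. Lions' theorem therefore gives a global solution $(u,f)=J(u,f)$, with $f\in\W$ for every $T$. All its $x$-derivatives have the same regularity. We now bound it independently of $n$.

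\subsection{Spatial estimates for the coupled system}\label{sub:x}
By \eqref{orth}, the function $\sigma=\ip f\zeta$ solves $\p_t\sigma+J(v\cdot\nabla_x\sigma)=0$ with $\sigma(0)=0$. Its $L^2_x$ norm is constant, so $\sigma=0$. Hence Lemma \ref{lem:gap} gives $\ip{\A\p_x^\gamma f}{\p_x^\gamma f}\ge c|\p_x^\gamma f|_V^2$ for every $\gamma$.

Take the $H^k_x$ product of the first equation with $u$, and the $H^k_xL^2_q$ product of the second with $\lambda f$. By the definition of $\tau$, the coupling terms cancel:
\[
(\div_x\tau(f),u)_{H^k_x}+(S(\nabla_xu)m,f)_{H^k_xL^2_q}=0 .
\]
Young's inequality then yields, for $0\le k\le s$,
\begin{multline}\label{energy}
\frac{\d}{\d t}\big(|u|_{H^k_x}^2+\lambda\nm f_{H^k_xL^2_q}^2\big)+c\big(|\nabla_xu|_{H^k_x}^2+\nm f_{H^k_xV}^2\big)\\
\ls|G|_{H^k_x}^2+\nm g_{H^k_xV'}^2+|(v\cdot\nabla_xf,f)_{H^k_xL^2_q}| .
\end{multline}
Take $k=s$. By \eqref{p3} the last term is at most $Cr_0\nm f_{H^s_xV}^2$, and we fix $r_0$ so small that it is absorbed on the left. Integrating in time, we obtain
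\begin{align}\label{base}
\nm u_{L^\infty_tH^s_x}+\nm{\nabla_xu}_{L^2_tH^s_x}+\nm f_{L^\infty_tH^s_xL^2_q}+\nm f_{L^2_tH^s_xV}\ls K .
\end{align}

\subsection{Moments and mixed derivatives}
We prove by induction on $|Z|$ that
\begin{align}\label{ind}
\nm{Zf}_{L^\infty_tH^k_xL^2_q}+\nm{Zf}_{L^2_tH^k_xV}\ls K,\qquad Z\in\Z,\quad k=s-|Z| .
\end{align}
The case $|Z|=0$ is contained in \eqref{base}. For $|Z|\ge1$, the function $h=Zf$ has data $JZf_0$ and solves, in the sense of distributions,
\[
\p_th+J(v\cdot\nabla_xh)+\A h=R,\qquad R:=JZg+ZS(\nabla_xu)m-[Z,\A]f .
\]
We have $ZS_{ij}m\in L^2_q$ by Lemma \ref{lem:w}. So \eqref{base}, Lemma \ref{lem:comm} and the induction hypothesis give
\begin{align}\label{known}
\nm h_{L^2_tH^k_xL^2_q}+\nm R_{L^2_tH^k_xV'}\ls K .
\end{align}
Since $h=Jh$, the transport term and its $x$-derivatives are square integrable. By Lemma \ref{lem:reg}, $h$ and its $x$-derivatives lie in $\W$, so we may take the $H^k_xL^2_q$ product with $h$. Using Lemma \ref{lem:gap}, the bound $|\ip h\zeta|\ls|h|_{L^2_q}$ and \eqref{p3}, we find
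\[
\frac{\d}{\d t}\nm h_{H^k_xL^2_q}^2+c\nm h_{H^k_xV}^2\ls\nm R_{H^k_xV'}^2+\nm h_{H^k_xL^2_q}^2 .
\]
By \eqref{known}, the time integral of the right-hand side is at most $CK^2$. This proves \eqref{ind}.

\subsection{Closing the estimates}
Together, \eqref{base} and \eqref{ind} say that $N(u,f)\le C_0K$ for every $n$. The system is linear and $J_n\to\mathrm{Id}$ strongly. Hence a weak-$*$ limit of the truncated solutions solves \eqref{lin} with the given data, and it obeys the same bound. This proves (i).

In (ii), the terms $v\cdot\nabla_xf$ and $S(\nabla_xu)m$ are bounded in $L^2_{x,q}$, so $f\in\W$ by Lemma \ref{lem:reg}. The first equation gives $\p_tu\in L^2(0,T;H^{-1}_x)$. Thus $(u,f)$ is continuous in $L^2$, and the computation of \S\ref{sub:x} is valid without $J$ for $k=0$. It gives $\ip f\zeta=0$ and \eqref{energy}, whose last term now vanishes because $\div_xv=0$. Integration in time proves (ii). \qed

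\section{Completion of the Proof for Global Existence}\label{sec:end}

\head{Existence}
Put $r=2C_0\E_s(0)^{1/2}$, and let $\B$ be the set of pairs $y=(v,\phi)$ with $\div_xv=0$ and $N(y)\le r$. It is complete for the distance $n_\infty(\tilde y-y)$, by weak-$*$ compactness and lower semicontinuity of the norms. For $y\in\B$, let $\Phi y$ be the solution of \eqref{lin} with data $(u_0,f_0)$, transport field $v$, and sources
\begin{align}\label{src}
G=-v\otimes v,\qquad g=S(\nabla_xv)\phi+b\phi_B^2 .
\end{align}
Here $\ip g\zeta=0$ by \eqref{orth}. For small $\eps$, Proposition \ref{prop} and Lemma \ref{lem:quad} show that $\Phi y$ exists, is unique, and satisfies $N(\Phi y)\le\frac r2+Cr^2\le r$. So $\Phi$ maps $\B$ to itself.

Let $y\in\B$ and $z=(u,f)=\Phi y$. Let $\tilde y=(\tilde v,\tilde\phi)$ and $\tilde z$ belong to $L^\infty(0,T;H^s_x\times X)$, and suppose that $\tilde z$ solves \eqref{lin}, \eqref{src} with $\tilde y$ in place of $y$ and with the same data. Write $(\delta v,\delta\phi)=\tilde y-y$. Then $\tilde z-z$ solves \eqref{lin} with transport field $\tilde v$, zero data, and sources
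\begin{align*}
G'&=-\tilde v\otimes\delta v-\delta v\otimes v,\\
g'&=S(\nabla_x\tilde v)\delta\phi+S(\nabla_x\delta v)\phi+b(\tilde\phi_B+\phi_B)\delta\phi_B-\delta v\cdot\nabla_xf .
\end{align*}
We have $\ip{g'}\zeta=0$, because of \eqref{orth} and $\ip f\zeta=0$. By H\"older's inequality and \eqref{map},
\begin{align*}
|G'|_{L^2_x}+\nm{g'}_{L^2_xV'}\ls{}&\big(|\tilde v|_{L^3_x}+|v|_{L^3_x}+\nm{\nabla_xf}_{L^3_xL^2_q}\big)|\delta v|_{L^6_x}+\nm{q\phi}_{L^\infty_xL^2_q}|\nabla_x\delta v|_{L^2_x}\\
&+\big(|\nabla_x\tilde v|_{L^\infty_x}+\nm{\tilde\phi}_{L^\infty_{x,q}}+\nm\phi_{L^\infty_{x,q}}\big)\nm{\delta\phi}_{L^2_xV}.
\end{align*}
Set $[\tilde y]=|\tilde v|_{H^4_x}+\nm{\tilde\phi}_{H^4_{x,q}}$. Sobolev embedding, \eqref{sob} and Proposition \ref{prop}(ii) give
\begin{align}\label{contr}
n_T(\tilde z-z)\le C_1\Big(r+\sup_{t\le T}\,[\tilde y(t)]\Big)\,n_T(\tilde y-y),
\end{align}
with $C_1$ independent of $T$. Put $\theta=1/(4C_1)$. Choose $\eps$ so small that $r\le\theta$ and $[y(t)]\le\theta/2$ for all $y\in\B$. Letting $T\to\infty$ in \eqref{contr}, we see that $\Phi$ is a contraction of $\B$. Its fixed point $z=(u,f)$ solves \eqref{pert}, and \eqref{bound} follows from $N(z)\le r$ and \eqref{equiv}. The bound holds at every time, since $z$ is continuous in $L^2$.

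\head{Uniqueness}
Let $\tilde z$ be a solution with the same data for which $\E_s$ is locally bounded. Its sources \eqref{src} are locally bounded in $L^2_x$ and $L^2_xV'$. By Proposition \ref{prop}(ii), $n_T(\tilde z)<\infty$ for all $T<\infty$, and $\tilde z$ is continuous in $L^2$. By interpolation it is continuous in $H^4_x\times H^4_{x,q}$. Let $[0,T_*]$ be the largest interval on which $\tilde z=z$, and suppose that $T_*<\infty$. By continuity, $[\tilde z(t)]\le\theta$ on $[0,T]$ for some $T>T_*$. Now \eqref{contr}, with $y=z$ and $\tilde y=\tilde z$, gives $n_T(\tilde z-z)\le\frac12n_T(\tilde z-z)$. Hence $\tilde z=z$ on $[0,T]$, a contradiction.

\head{Regularity}
Since $s\ge5$, interpolation shows that $u$ is continuous in time with values in $H^4_x\subset C^2_x$, and $f$ with values in $H^{9/2}_{x,q}\subset C^{1,1/2}_{x,q}$. By the first equation of \eqref{pert}, $\p_tu$ and $\nabla_xp$ are continuous with values in $H^2_x\subset C^0_x$. For a cut-off $\psi(x,q)$, the second equation shows that $R=(\p_t-\Delta_q)(\psi f)$ is continuous with values in $C^{1/2}_{x,q}$. We have Duhamel's formula and the heat kernel bound
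\[
\psi f(t)=e^{t\Delta_q}(\psi f_0)+\int_0^te^{(t-t')\Delta_q}R(t')\d t',\qquad \nm{\nabla_q^2e^{t\Delta_q}h}_{L^\infty}\ls t^{-3/4}\nm h_{C^{1/2}} .
\]
They show that $\nabla_q^2f$, and hence $\p_tf$, is continuous for $t>0$. So the solution is classical.

\head{Positivity}
Fix a trajectory $\dot x=u(t,x)$. Evaluate $\kappa=\nabla_xu$ and $F_\alpha=m_\alpha+f_\alpha=\Psi_\alpha/m_\alpha$ along it. As functions of $(t,q)$, the $F_\alpha$ satisfy
\begin{gather*}
(\mathcal L_A+1)F_A=F_B^2,\qquad(\mathcal L_B+2m_BF_B)F_B=2m_BF_A,\\
\mathcal L_\alpha:=\p_t-\Delta_q+\kappa q\cdot\nabla_q+P_\alpha-\tfrac12\kappa q\cdot\nabla_qU_\alpha .
\end{gather*}
We have $P_\alpha\ge cw^2-C$ and $|\kappa q\cdot\nabla_qU_\alpha|\ls rw^2$, and $m_BF_B$ is bounded. So for small $\eps$ both zeroth-order coefficients are larger than some constant $-\Lambda$. Moreover $F_\alpha\to0$ as $|q|\to\infty$, locally uniformly in $t$, because $f$ is continuous in $H^4_{x,q}$.

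If $F_A$ took a negative value before a time $T$, then $e^{-\Lambda t}F_A$ would attain a negative minimum over $[0,T]\times\R^3$, at a positive time. At that point $(\mathcal L_A+1)F_A<0$, which is impossible. Thus $F_A\ge0$, and the same argument now gives $F_B\ge0$. By the strong maximum principle \cite[\S7.1.4]{Ev}, a nonnegative supersolution that vanishes at some point with $t>0$ vanishes identically at all earlier times. This is excluded by $\Psi_{\alpha,0}>0$. Every point $(t,x)$ lies on a trajectory, so $\Psi_A,\Psi_B>0$ everywhere. Theorem \ref{thm} is proved. \qed

\end{document}
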